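\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\fl}{fl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Symmetry results for fractional elliptic systems up to dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded $H$-monotone solutions of
$$(-\Delta)^{s_i}u_i=\partial_{u_i}H(u)\quad\text{in }\R^n,\qquad i=1,\dots,m,$$
with possibly different orders $1/2\le s_i<1$. Fazly and Sire proved one-dimensional symmetry for $n\le3$. For orientable, fully coupled systems we prove it for all $n\le 8$, provided that the limits of $u$ in the direction of monotonicity are constant or, more generally, depend on at most two variables. The statement fails in dimension nine. If $n=4$ and $\min s_i=1/2$, no assumption on the limits is needed. Minimizers are classified for $n\le7$. Nothing is assumed about the number or the nondegeneracy of the wells of $H$.
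\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The subject of this paper is the one-dimensional symmetry of entire solutions of nonlocal gradient systems. For $0<s_i<1$, the fractional Laplacian is the operator with symbol $|\xi|^{2s_i}$, that is,
$$(-\Delta)^{s_i}w(x)=\text{P.V.}\int_{\R^n}\big(w(x)-w(x+h)\big)K_i(h)\,dh,\qquad K_i(h)=c_{n,s_i}|h|^{-n-2s_i}.$$
We study bounded solutions $u:\R^n\to\R^m$ of
\begin{equation}\label{main}
(-\Delta)^{s_i}u_i=H_i(u)\quad\text{in }\R^n,\qquad i=1,\dots,m,
\end{equation}
where $n\ge2$, $H\in C^{2,\alpha}(\R^m)$ for some $\alpha>0$, and subscripts on $H$ denote partial derivatives. By \cite{CafS}, the system can also be written for the extensions $v_i$ of the $u_i$:
\begin{equation}\label{emain}
\operatorname{div}(y^{1-2s_i}\nabla v_i)=0\ \text{ in }\R^{n+1}_+,\qquad -\lim_{y\to0}y^{1-2s_i}\partial_yv_i=d_{s_i}H_i(v)\ \text{ on }\partial\R^{n+1}_+ .
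\end{equation}

De Giorgi conjectured that bounded monotone solutions of the Allen--Cahn equation are one-dimensional for $n\le8$. This was proved by Ghoussoub--Gui \cite{GG} for $n=2$, by Ambrosio--Cabr\'e \cite{AC} for $n=3$, and by Savin \cite{S1} for $n\le8$ when the limits in the monotone direction are $\pm1$. Farina--Valdinoci \cite{FV} allowed two-dimensional limits, and the preprint \cite{O} removes the condition on the limits. Del Pino--Kowalczyk--Wei \cite{DKW} gave a counterexample for $n=9$.

For one fractional equation with a general nonlinearity, symmetry is known for $n=2$ \cite{CS2,SiV} and for $n=3$, $s\ge1/2$ \cite{CC}. For $s\ge1/2$ and a nondegenerate double-well potential, Savin \cite{S2,S3} treated minimizers for $n\le7$ and monotone solutions with limits $\pm1$ for $n\le8$. Figalli--Serra \cite{FiS} classified stable solutions in $\R^3$ for $s=1/2$, and deduced the conjecture in $\R^4$ for the nonlinearity $u-u^3$. For that nonlinearity, Gui--Jin--Li--Xie--Yang--Zhao \cite{GJ} have recently removed the condition on the limits for $n\le 8$, $s\ge1/2$, and Chan--del Pino--Wei \cite{CDW} have constructed a counterexample with limits $\pm1$ for $n=9$, $s>1/2$.

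For systems, $H$-monotonicity and orientability were introduced in the local case by Fazly--Ghoussoub \cite{FG}. Dipierro--Pinamonti \cite{DP} considered \eqref{main} with $n=m=2$. The main theorem of Fazly--Sire \cite{FS} states that bounded $H$-monotone solutions are one-dimensional when $n\le3$ and $\min s_i\ge1/2$; see also \cite{F}. We keep this range of orders and go up to dimension eight. We need the following notions.

\begin{dfn}\rm
A solution $u$ of \eqref{main} is \emph{$H$-monotone} if no $\partial_nu_i$ vanishes anywhere and $H_{ij}(u)\,\partial_nu_i\,\partial_nu_j\ge0$ for $i\neq j$. We then put $u^\pm=\lim_{x_n\to\pm\infty}u$.
\end{dfn}

\begin{dfn}\rm
Let $Q\subset\R^m$ be a box, that is, a product of compact intervals. The system is \emph{orientable on $Q$} if there are signs $\theta_i=\pm1$ with $\theta_i\theta_jH_{ij}\ge0$ on $Q$ for $i\ne j$. Call $i\neq j$ \emph{adjacent} if $H_{ij}$ has no zero in $Q$. The system is \emph{fully coupled on $Q$} if the resulting graph on $\{1,\dots,m\}$ is connected.
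\end{dfn}

Both conditions are void for $m=1$, and both hold if the inequalities $\theta_i\theta_jH_{ij}\ge0$ are strict.

\begin{dfn}\rm
Put $W=\max_QH-H$ and
$$E(w,\Omega)=\sum_{i}\frac14\iint_{\R^{2n}\setminus(\Omega^c)^2}|w_i(x)-w_i(y)|^2K_i(x-y)\,dx\,dy+\int_\Omega W(w),\qquad E(w)=E(w,\R^n).$$
A $Q$-valued solution $u$ is a \emph{$Q$-minimizer} if $E(u,\Omega)\le E(w,\Omega)$ for every ball $\Omega$ and every $Q$-valued $w$ equal to $u$ outside $\Omega$.
\end{dfn}

\begin{notation}\rm
The equations are numbered so that $s=s_1=\min s_i$. For $R\ge3$ we put $\Lambda(R)=1$ if $s>1/2$ and $\Lambda(R)=\log R$ if $s=1/2$. In both cases $R^{-2s}=o(\Lambda(R)/R)$. Inequalities between vectors (strict ones too), $\vee$, $\wedge$, $\sup$ and $\inf$ are understood componentwise, and $[a,b]=\{p: a\le p\le b\}$. We write $x=(x',x_n)$, and fix a radial mollifier $\varphi\ge0$ supported in $B_1$.
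\end{notation}

\subsection{Main results}

\begin{thm}\label{thmono}
Let $n\le8$ and $1/2\le s_i<1$ for all $i$. Let $u$ be a bounded $H$-monotone solution of \eqref{main}, and let the system be orientable and fully coupled on the smallest box containing the range of $u$. Suppose that either
\begin{enumerate}
\item each of $u^+$, $u^-$ depends on at most two Euclidean variables, or
\item $\min s_i=1/2$ and each of $u^+$, $u^-$ depends on at most three Euclidean variables.
\end{enumerate}
Then $u(x)=g(\xi\cdot x)$ for some $\xi\in\mathbf S^{n-1}$ and $g:\R\to\R^m$. In particular, the extensions have the form $v_i(x,y)=v_i^*(\xi\cdot x,y)$.
\end{thm}

\begin{cor}
For such systems, a bounded $H$-monotone solution is one-dimensional if $n\le8$ and it has constant pointwise limits as $x_n\to\pm\infty$. If $n=4$ and $\min s_i=1/2$, every bounded $H$-monotone solution is one-dimensional.
\end{cor}

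Theorem \ref{thmono} is deduced from a classification of minimizers, which also describes the nonlinearities that admit them.

\begin{thm}\label{thmin}
Let $1/2\le s_i<1$ and $Q=[a,b]$ with $\nabla H(a)=\nabla H(b)=0$. Suppose that the system is fully coupled on $Q$ and that $H_{ij}\ge0$ on $Q$ for $i\ne j$. Let $u$ be a nonconstant $Q$-minimizer, where either $n\le7$, or $n=8$ and $\partial_nu\ge0$. Then $u(x)=g(\xi\cdot x)$ with $g'>0$. Moreover, the maximum points of $H$ in the box $[g(-\infty),g(+\infty)]$ are exactly the two points $g(\pm\infty)$.
\end{thm}

\begin{rem}\rm
Theorem \ref{thmono} is false for $n=9$ and every $m$. Take all $s_i$ equal and larger than $1/2$, let $H(p)=-\frac14\sum_i(1-p_i^2)^2-\sum_{i<j}(p_i-p_j)^2$, and let every $u_i$ be the solution of \cite{CDW}.
\end{rem}

\begin{rem}\rm
Condition (1) is automatic for $n\le3$, and it is necessary for the conclusion. We do not remove the condition on the limits for $n\ge5$, nor for $n=4$ and $\min s_i>1/2$. In \cite{FS} the sign condition is imposed only along the solution and full coupling is not required, so for $n\le3$ that result needs less of $H$. Without some coupling, the components need not have a common direction.
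\end{rem}

The proofs in \cite{S2,S3,DSV} build barriers from the one-dimensional layer and use its decay at nondegenerate wells. Here the wells may be degenerate or form a continuum, and no layer is known to exist in advance. We use instead the maximum of $u$ itself over the parallel sets of a test surface. This function of one variable is almost a subsolution, and a Hamiltonian identity converts this fact into a condition on the mean curvature of the surface (Section \ref{secham}). Together with asymptotic flatness (Section \ref{secflat}), the condition first excludes intermediate wells (Section \ref{secwells}) and then gives symmetry (Section \ref{secliou}). Theorem \ref{thmono} is proved in Section \ref{secmono}.

\section{Preliminary results}

Until the end of Section \ref{secliou} we assume the hypotheses of Theorem \ref{thmin}. Let $\mathcal M$ be the set of $Q$-minimizers and $Z=\{p\in Q:W(p)=0\}$ the set of \emph{wells}. The hypotheses are preserved when $u(x)$ and $H(p)$ are replaced by $-u(-x)$ and $H(-p)$. Thus every statement below has a \emph{mirror} version with the order reversed.

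The bootstrap of \cite{CS1} (see \cite[Lemma 2.1]{FS}) bounds all $Q$-valued solutions in $C^{2,\beta}(\R^n)$ for some $\beta>0$, and their first derivatives solve the linearized system pointwise. It follows that $\mathcal M$ is compact for locally uniform convergence. Indeed, if $u^k\to v$ and $w$ is a competitor for $v$ in $\Omega$, one compares $u^k$ with $\chi w+(1-\chi)u^k$, where $\chi$ is a cutoff equal to $1$ on $\Omega$.

\begin{lemma}\label{smp}
Let $v\le w$ be continuous $Q$-valued maps on $\R^n$ that solve \eqref{main} near $x$. If $v_i(x)=w_i(x)$ for some $i$, then $v\equiv w$.
\end{lemma}

\begin{proof}
We have $0\le(-\Delta)^{s_i}(v_i-w_i)(x)=H_i(v(x))-H_i(w(x))\le0$. So $v_i\equiv w_i$, and $v_j(x)=w_j(x)$ for $j$ adjacent to $i$. Now iterate.
\end{proof}

\begin{lemma}\label{wells}
Every well is a critical point of $H$, so that $W\le C\dist(\cdot,Z)^2$. Two distinct wells satisfy $z<z'$ or $z'<z$.
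\end{lemma}

\begin{proof}
By Lemma \ref{smp}, $a<b$. If $z\in Z$ and $z_i=a_i$, then $H_i(z)\le0$ by maximality, while $H_i(z)\ge H_i(a)=0$. The case $z_i=b_i$ is similar and the interior case is clear. The sign condition gives
\begin{equation}\label{submod}
W(p\vee p')+W(p\wedge p')\le W(p)+W(p').
\end{equation}
Hence $z\wedge z'$ is a well. By Lemma \ref{smp}, either $z\wedge z'=z$, and then $z<z'$, or $z\wedge z'<z$, and then $z'<z$.
\end{proof}

An elementary identity (compare \cite{CSV}) and \eqref{submod} give
\begin{equation}\label{lattice}
E(v\vee w,\Omega)+E(v\wedge w,\Omega)+\sum_i\iint(v_i-w_i)_+(x)\,(w_i-v_i)_+(y)K_i(x-y)\le E(v,\Omega)+E(w,\Omega),
\end{equation}
where the integral is over $\R^{2n}\setminus(\Omega^c)^2$. So if $v\in\mathcal M$ and $w\le v$ outside the ball $\Omega$, then
\begin{equation}\label{comp}
E(v\wedge w,\Omega)+\sum_i\iint(v_i-w_i)_+(x)\,(w_i-v_i)_+(y)K_i(x-y)\le E(w,\Omega).
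\end{equation}
Note also that if $w$ equals a well in $B_{R-1}$, and has oscillation and Lipschitz constant at most $L$, then
\begin{equation}\label{crude}
E(w,B_R)\le CL^2\int_{B_R}(1+R-|x|)^{-2s}dx\le CL^2R^{n-1}\Lambda(R).
\end{equation}
In particular, $E(v,B_R)\le CR^{n-1}\Lambda(R)$ for $v\in\mathcal M$. The next lemma takes the place of decay estimates near a well.

\begin{lemma}\label{barrier}
Let $z\in Z$, $z\le p\in Q$ and $r\ge3$. There is $q\in[z,p]$ with
$$W(q)\le C|p-z|^2\Lambda(r)/r+Cr^{-2s}$$
such that $v(x)\le q$ whenever $v\in\mathcal M$ and $v\le p$ in $B_{3r}(x)$.
\end{lemma}

\begin{proof}
Let $V$ minimize $E(V,B_r)-2C_0r^{-2s}\sum_i\int_{B_r}V_i$ among $[z,p]$-valued maps equal to $p$ outside $B_r$. Let $v\in\mathcal M$ satisfy $v\le p$ in $B_{2r}$, and let $V'$ equal $v\vee V$ in $B_r$ and $p$ elsewhere. Apply the mirror version of \eqref{comp} to the map equal to $V$ in $B_{2r}$ and to $b$ elsewhere. Changing the exterior value $b$ back to $p$, we get
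$$E(V',B_r)-E(V,B_r)\le C_0r^{-2s}\sum_i\int_{B_r}(v_i-V_i)_+$$
for a constant $C_0$ depending only on $n$, $Q$ and the $s_i$. By the minimality of $V$, the left side is at least twice the right side. Hence $v\le V$ in $B_r$.

By \eqref{crude}, $\int_{B_r}W(V)\le C|p-z|^2r^{n-1}\Lambda(r)+Cr^{n-2s}$. Take $q=V(y)$ at a Lebesgue point $y\in B_r$ where $W(V)$ is at most its mean, and apply the above to $v(\cdot+x-y)$.
\end{proof}

\begin{lemma}\label{sup}
If $v\in\mathcal M$, then $\sup v$ is a well, and it is a locally uniform limit of translates of $v$.
\end{lemma}

\begin{proof}
The energy bound gives $\inf W(v)=0$, so there is a well $z\le p:=\sup v$. In Lemma \ref{barrier} we must then have $q=p$, and $r\to\infty$ gives $W(p)=0$. Translate along a maximizing sequence for $v_1$ and use Lemma \ref{smp}.
\end{proof}

By this lemma and its mirror version we may shrink $Q$, and we assume from now on that
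$$a=\inf u\in Z,\qquad b=\sup u\in Z.$$
A \emph{gap} is a box $\gamma=[z^-,z^+]$ where $z^-<z^+$ are consecutive wells.

\begin{lemma}\label{gap}
There is at least one gap.
\end{lemma}

\begin{proof}
Otherwise $Z$ is a continuous increasing arc from $a$ to $b$. Fix $z^*\in Z\setminus\{a,b\}$. Since the mean of $W(u)$ on $B_R$ tends to $0$, we may assume by mirror symmetry that $u\ge(a+z^*)/2$ on a third of $B_R$, for a sequence $R\to\infty$. Fix a well $z>a$ close to $a$, and let $V$ minimize
$$J(V)=E(V)-c_0\sum_iR^{-2s_i}\int(V_i-a_i)$$
among $[a,z]$-valued maps equal to $a$ outside $B_R$. Take $v=u$ and $w=V(\cdot-y)$, $|y|<2R$, in \eqref{comp}. If $c_0>0$ is small, independently of $z$ and $R$, the interaction term is at least $2c_0\sum_iR^{-2s_i}\int(w_i-u_i)_+$. The minimality of $V$ then forces $w\le u$. As $y$ is arbitrary, $\operatorname{ess\,sup}V\le\inf_{B_R}u\to a$. Hence $J(V)\ge-o(R^{n-2s})$.

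Now put $\delta_i=z_i-a_i$ and parametrize $Z\cap[a,z]$ by $\sum_i(p_i-a_i)/\delta_i\in[0,m]$. The $i$-th coordinate is a $\delta_i$-Lipschitz function of the parameter. Composing with $m\min\{1,(2-2|x|/R)_+\}$ gives a $Z$-valued competitor, whence
$$J(V)\le\sum_i(C\delta_i^2-c\delta_i)R^{n-2s_i}\le-\tfrac c2\delta_1R^{n-2s}$$
if $z$ is close enough to $a$. This is a contradiction.
\end{proof}

\section{Energy estimates and asymptotic flatness}\label{secflat}

In this section we show that the interface belonging to each gap is flat at large scales. The argument is of $\Gamma$-convergence type, in the spirit of \cite{AB,SV}, but it does not identify the surface tensions.

Fix $R_k\to\infty$. In this section limits in $k$ are taken along a free ultrafilter, so that no subsequences are needed. Put $N_k=R_k^{n-1}\Lambda(R_k)$ and $\mathcal E(w_k)=\lim E(w_k)/N_k$. Given a gap $\gamma=[z^-,z^+]$, a \emph{$\gamma$-sequence} consists of $\gamma$-valued maps $w_k$, equal to $z^-$ outside $B_{CR_k}$ for some $C$, with $\mathcal E(w_k)<\infty$. We write $w_k\rightsquigarrow F$ if $w_k(R_k\cdot)-z^-\to(z^+-z^-)1_F$ in $L^1$.

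\begin{lemma}\label{compact}
For every $\gamma$-sequence there is a set $F$ with $w_k\rightsquigarrow F$ and $\Per F\le C_\gamma\mathcal E(w_k)$.
\end{lemma}

\begin{proof}
Let $\chi_k$ be the indicator of $\{w_{k,1}>(z_1^-+z_1^+)/2\}$ and $\pi_k(h)=\|\chi_k(\cdot+h)-\chi_k\|_{L^1}$. No well has its first coordinate in $(z_1^-,z_1^+)$. Therefore
$$|\chi_k(x)-\chi_k(y)|\le C\big(|w_{k,1}(x)-w_{k,1}(y)|^2+W(w_k(x))+W(w_k(y))\big),$$
and $\int_{|h|\ge1}\pi_kK_1\le CE(w_k)$. Since $\pi_k$ is even and subadditive,
$$\ell^{1-2s}\,\frac{\pi_k(h)}{|h|}\le C\int_{B_{2\ell}\setminus B_\ell}\pi_kK_1\qquad\text{for }|h|\ge\ell .$$
Summing over dyadic $\ell\in[1,\sqrt{R_k}]$ gives $\Lambda(R_k)\pi_k(h)\le C(|h|+\sqrt{R_k})E(w_k)$, first for $|h|\ge\sqrt{R_k}$ and then, by subadditivity, for all $h$. So $\chi_k(R_k\cdot)$ converges in $L^1$ to some $1_F$ with the stated perimeter bound. Finally, $\int W(w_k(R_k\cdot))\to0$, and hence $w_k\rightsquigarrow F$.
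\end{proof}

Let $c_\gamma>0$ be the infimum of $\mathcal E(w_k)/\Per F$ over all $\gamma$-sequences $w_k\rightsquigarrow F$ with $|F|>0$. Denote the energy density by
$$e(w)(x)=\frac14\sum_i\int|w_i(x)-w_i(y)|^2K_i(x-y)\,dy+W(w(x)).$$
The \emph{energy measure} of a sequence is the weak limit of $N_k^{-1}R_k^ne(w_k)(R_kx)\,dx$. For wells $z<z'$ and a smooth bounded set $F$, the \emph{standard sequence} is $z+(z'-z)1_{R_kF}*\varphi$. As in \eqref{crude}, its energy measure is at most $C|z'-z|^2\mathcal H^{n-1}|_{\partial F}$. In particular $c_\gamma<\infty$.

\begin{lemma}\label{recovery}
Let $F$ be smooth and bounded, and $\eta>0$. There is a $\gamma$-sequence with $\mathcal E(w_k)\le c_\gamma\Per F+\eta$ such that $w_k(R_k\cdot)=z^-+(z^+-z^-)1_F$ outside the $\eta$-neighborhood of $\partial F$.
\end{lemma}

\begin{proof}
It suffices to obtain an error $C\eta$ with $C$ depending on $F$. Take a $\gamma$-sequence $v_k\rightsquigarrow F_0$ with $\mathcal E(v_k)<(c_\gamma+\eta)\Per F_0$, and let $\mu$ be its energy measure. By differentiation of measures, there is $x_0\in\partial^*F_0$ such that $\mu(\overline B_\rho(x_0))\le(c_\gamma+\eta)\omega_{n-1}\rho^{n-1}$ for all small $\rho$. Cover $\partial F$, up to area $\eta$, by finitely many disjoint closed balls $B^j$, $j\geq1$, centered on $\partial F$ and with small radii $\rho_j$. Let $v_k^j$ be the copy of $v_k$ under the rigid motion that takes $R_kx_0$ to the center of $R_kB^j$ and matches the normals. Let $v_k^0$ be the standard sequence of $F$.

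Let $S_j$ be the sphere concentric with $R_kB^j$ of radius $t_j\rho_jR_k$, where $t_j\in(1-2\eta,1-\eta)$. Let $\chi_j$ be the indicator of its interior convolved with $\varphi$, and put $\chi_0=1-\sum_{j\ge1}\chi_j$ and $w_k=\sum_{j\ge0}\chi_jv_k^j$. Then
$$w_k(x)-w_k(y)=\sum_{j\ge0}\chi_j(x)\big(v_k^j(x)-v_k^j(y)\big)+\sum_{j\ge1}\big(\chi_j(x)-\chi_j(y)\big)(v_k^j-v_k^0)(y),$$
and the last sum has at most two nonzero terms. By convexity, and since $W$ is Lipschitz,
$$E(w_k)\le(1+\eta)\sum_{j\ge0}\int\chi_j\,e(v_k^j)+\frac C\eta\sum_{j\ge1}\int_{R_kB^j}\frac{|v_k^j-v_k^0|\,dy}{(1+\dist(y,S_j))^{2s}}+O(R_k^{n-2s}).$$
After division by $N_k$, the limit of the first term is at most $c_\gamma\Per F+C\eta$. By averaging, choose $t_j$ so that the $j$-th integral in the second term is at most $C\Lambda(R_k)(\eta\rho_jR_k)^{-1}\int_{R_kB^j}|v_k^j-v_k^0|$. In $B^j$, the set $F$ and the copy of $F_0$ differ by a set of measure $o(\rho_j^n)$, uniformly in $j$. So the second term contributes $\eta^{-2}\sum_jo(\rho_j^{n-1})$, which is less than $\eta$ if the radii are small enough.
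\end{proof}

For $\gamma=[z^-,z^+]$ put $\Pi_\gamma p=(p\vee z^-)\wedge z^+$.

\begin{thm}\label{blowdown}
Let $u^k=u(x_k+\cdot)$, where the $x_k$ are arbitrary. For each gap $\gamma$, we have $\Pi_\gamma u^k(R_k\cdot)\to z^-+(z^+-z^-)1_{X_\gamma}$ in $L^1_{loc}$, where $X_\gamma$ is empty, a half-space, or $\R^n$.
\end{thm}

\begin{proof}
If $w_k=a$ outside a ball, \eqref{comp} gives $E(u^k\wedge w_k)\le E(w_k)$. Take for $w_k$ the standard sequence from $a$ to $b$ of a large ball, and apply Lemma \ref{compact} to $\Pi_\gamma(u^k\wedge w_k)$. This gives the convergence, with sets $X_\gamma$ of locally finite perimeter. Higher gaps have smaller sets.

Fix a ball $\mathcal B$. Let $F_\gamma$ be the largest minimizer of perimeter among the sets between $X_\gamma\cap\mathcal B$ and $\mathcal B$. By the submodularity of perimeter, the $F_\gamma$ are nested too. Fix a gap $\gamma^*$ and $\delta>0$. Choose wells $a=z^0<\dots<z^L=b$ such that each $\gamma_l=[z^{l-1},z^l]$ is a gap or has diameter at most $\delta$, and such that $\gamma^*$ is one of the $\gamma_l$. If $\gamma_l$ is a gap, put $F^l=F_{\gamma_l}$. Otherwise put $F^l=F^{l+1}$, with $F^{L+1}=\emptyset$. By the coarea formula, suitable superlevel sets of mollifications of $\sum_l1_{F^l}$ are smooth sets $\tilde F^1\Supset\dots\Supset\tilde F^L$ approximating the $F^l$ in measure and in perimeter.

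Let $w_k^l$ be the sequence given by Lemma \ref{recovery} for $\tilde F^l$ if $\gamma_l$ is a gap, and the standard sequence otherwise. Put $w_k=a+\sum_l(w_k^l-z^{l-1})$. For small $\eta$ the transition regions are at mutual distances of order $R_k$. Hence $\Pi_{\gamma_l}w_k=w_k^l$ and $E(w_k)=\sum_lE(w_k^l)+O(R_k^{n-2s})$. Moreover, \eqref{lattice} applied with constant wells shows that $\sum_lE(\Pi_{\gamma_l}v)\le E(v)$ for every $v$. Let $w_k^l\rightsquigarrow\hat F^l$. With sums taken over those $l$ for which $\gamma_l$ is a gap, we obtain
$$\sum c_{\gamma_l}\Per(X_{\gamma_l}\cap\hat F^l)\le\mathcal E(u^k\wedge w_k)\le\mathcal E(w_k)\le\sum c_{\gamma_l}\Per\tilde F^l+L\eta+C\delta .$$
Here $C$ depends on $\mathcal B$ but not on $\delta$, because the other steps satisfy $\sum|z^l-z^{l-1}|^2\le C\delta$ and $\Per F^l\le\Per\mathcal B$. Let $\eta\to0$ and then $\tilde F^l\to F^l$. By lower semicontinuity,
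$$\sum c_{\gamma_l}\big(\Per(X_{\gamma_l}\cap\mathcal B)-\Per F_{\gamma_l}\big)\le C\delta .$$
All terms are nonnegative and $\delta$ is arbitrary, so $\Per(X_{\gamma^*}\cap\mathcal B)=\Per F_{\gamma^*}$. Thus $X_{\gamma^*}$ minimizes perimeter under compact outward perturbations. By mirror symmetry it does so under inward ones, and so it is a local minimizer.

For $n\le7$, a nontrivial local minimizer of perimeter in $\R^n$ is a half-space \cite{Gi}. The same holds for $n=8$ if its indicator is monotone in $x_8$. Indeed, a blow-down cone is smooth away from its vertex, and $\nu_8\ge0$ solves $\Delta\nu_8+|A|^2\nu_8=0$ on its connected link. So either $A=0$, or the cone is a cylinder and hence smooth everywhere. In both cases it is flat, and the monotonicity formula concludes.
\end{proof}

From now on we fix a gap $\gamma=[z^-,z^+]$ and put
$$\lambda=\tfrac12(z_1^-+z_1^+),\qquad f=u_1*\varphi,\qquad A^+=\{f\ge\lambda\},\qquad A^-=\{f\le\lambda\},\qquad\Sigma=A^+\cap A^- .$$
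By Lemma \ref{sup}, $\Sigma\neq\emptyset$. For $x\in\Sigma$, let $\fl(x,R)$ be the least $\ve\ge0$ for which there is a unit vector $\xi$, called an \emph{optimal direction}, such that $\pm(y-x)\cdot\xi\ge-\ve$ for all $y\in A^\pm\cap B_R(x)$. Put $\fl(R)=\sup_{x\in\Sigma}\fl(x,R)$.

\begin{lemma}\label{flat}
We have $\fl(R)=o(R)$. Moreover, for each $\delta>0$ there is $T=T(\delta)$ such that
\begin{enumerate}
\item $u\le z^-+\delta$ at all points at distance at least $T$ from $A^+$;
\item every point of $A^+$ is within distance $T$ of a point where $u\ge z^+-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{sup}, if $v\in\mathcal M$ and $\{v_1>\lambda\}$ contains no ball of some fixed radius, then $v\le z^-$. By compactness, this proves (1).

Let $\theta(x,R)$ be the proportion of $B_R(x)$ on which $u_1>\lambda$. Fix $\eta_0>0$ smaller than the proportion of $B_2$ on which $x_n>1$. By Theorem \ref{blowdown} there is $R_0$ such that, for all $x$ and all $R\ge R_0$, $\theta(x,2R)\le\eta_0$ implies $\theta(x,R)\le\eta_0$. In the setting of that theorem, let $y_k\to y\notin\overline{X_\gamma}$. Iterating downwards from a radius comparable to $R_k$, we get $\lim\theta(x_k+R_ky_k+x,R_0)\le\eta_0$ for each fixed $x$. By the first observation, the limit of $u^k(R_ky_k+\cdot)$ is at most $z^-$. The mirror statement holds in the interior of $X_\gamma$. So if $x_k\in\Sigma$, then $X_\gamma$ is a half-space with $0$ on its boundary, and $\fl(x_k,R_k)/R_k\to0$. Hence $\fl(R)=o(R)$.

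Consequently, every point of $A^+$ is at bounded distance from a ball of prescribed radius that misses $A^-$. Now (2) follows from the mirror version of (1).
\end{proof}

\section{A Hamiltonian identity for envelopes}\label{secham}

Let $G:\R\to Q$ have nondecreasing, Lipschitz and semiconvex components. Then
$$\mathcal R_i[G]=(-\partial_t^2)^{s_i}G_i-H_i(G)$$
is defined almost everywhere. We write $K_i^1$ for the kernel $K_i$ in dimension one. For layer solutions, the next formula is a form of the Hamiltonian identity of \cite{CS1,FS}.

\begin{lemma}\label{ham}
For $t_0\in(-\infty,+\infty]$,
$$\sum_i\int_{-\infty}^{t_0}G_i'\,\mathcal R_i[G]\,dt=W(G(t_0))-W(G(-\infty))-\mathcal I(t_0),$$
where $\mathcal I\ge0$ and $\mathcal I(+\infty)=0$. Every interval of length $L\ge1$ contains a point $t_0$ with $\mathcal I(t_0)\le CL^{-2s}$.
\end{lemma}

\begin{proof}
For $\tau>0$, Fubini's theorem gives
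$$\int_{-\infty}^{t_0}G_i'(t)\big(G_i(t+\tau)+G_i(t-\tau)-2G_i(t)\big)dt=\iint_{t<t_0<t'<t+\tau}G_i'(t)G_i'(t')\,dt\,dt'.$$
The second difference is at least $-C\min\{\tau^2,1\}$, so we may integrate against $K_i^1(\tau)\,d\tau$ and exchange the integrals. This gives the identity, with
$$0\le\mathcal I(t_0)\le\sum_i\int_0^\infty\big(G_i(t_0+\tau)-G_i(t_0-\tau)\big)^2K_i^1(\tau)\,d\tau .$$
By the weak type inequality, the given interval contains a point $t_0$ at which the maximal function of $\sum G_i'$ is at most $C/L$. There the increments above are at most $C\min\{\tau/L,1\}$.
\end{proof}

\subsection{Envelopes}

Let $S\subset\R^n$ be compact, with $\varrho=\dist(S,A^+)$ large. Put
$$d=\dist(\cdot,S)-\varrho,\qquad\kappa=\Lambda(\varrho)/\varrho .$$
By Lemma \ref{flat}(1), and Lemma \ref{barrier} with $r=\varrho/12$, there is $q=q(\varrho)\ge z^-$ such that $u\le q$ on $\{d\le-\varrho/2\}$, and
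\begin{equation}\label{q}
q\to z^-,\qquad W(q)=o(\kappa)\qquad\text{as }\varrho\to\infty .
\end{equation}
The \emph{envelope} of $S$ is
$$G_i(t)=\max\Big\{q_i,\ \max_{d\le t}u_i\Big\}.$$
It satisfies $u\le G\circ d$, and equals $q$ for $t\le-\varrho/2$. The inner maximum is the supremum of $u_i(y+(t+\varrho)\zeta)$ over $y\in S$ and $|\zeta|\le1$. So $G$ is nondecreasing, Lipschitz and semiconvex, with uniform constants. By Lemma \ref{flat}, for large $\varrho$,
\begin{equation}\label{tight}
G(-T(\delta))\le z^-+\delta,\qquad G(T(\delta))\ge z^+-\delta .
\end{equation}
Fix $T_0$ such that $G(T_0)-G(-T_0)\ge(z^+-z^-)/2$ for all large $\varrho$.

A \emph{level} is a pair $(i,t)$ such that $G_i$ is twice differentiable at $t$ and $G_i'(t)>0$. The \emph{mass} of a set of levels is its measure with respect to $G_i'(t)\,dt$. The total mass is bounded. Every level has a \emph{contact point}, that is, a point $x$ with $d(x)=t$ and $u_i(x)=G_i(t)$. Let $x-(t+\varrho)\xi$, with $|\xi|=1$, be a point of $S$ nearest to $x$, and put
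$$d_x(x+h)=|h+(t+\varrho)\xi|-\varrho\ \ge\ d(x+h).$$
For a function $\hat d\ge d$ define
$$\mathcal D_i[\hat d]=\int(G_i\circ\hat d-u_i)(x+h)\,K_i(h)\,dh .$$
The integrand is nonnegative.

\begin{lemma}\label{rough}
At every contact point, $\mathcal R_i[G](t)+\mathcal D_i[d_x]\le C\kappa$.
\end{lemma}

\begin{proof}
Let $\hat d\ge d$ have the form $\hat d(x+h)=t+\xi\cdot h+\sigma(h)$, where $\sigma(0)=0$ and $|\nabla\sigma|\le C|h|/\varrho$ for $|h|\le c\varrho$. We have $(-\Delta)^{s_i}u_i(x)=H_i(u(x))\le H_i(G(t))$, and $K_i^1$ is the marginal of $K_i$. Hence
$$\mathcal R_i[G](t)+\mathcal D_i[\hat d]\le\int\big(G_i(t+\xi\cdot h+\sigma(h))-G_i(t+\xi\cdot h)\big)K_i(h)\,dh .$$
The measure $d\mu_i=G_i'(t+\xi\cdot h)|h|^2K_i(h)\,dh$ satisfies
\begin{equation}\label{shell}
\mu_i(B_{2\ell}\setminus B_\ell)\le C\ell^{1-2s_i}\min\{\ell,1\}.
\end{equation}
The region $|h|>c\varrho$ contributes $O(\varrho^{-2s})$ to the integral. In the remaining region, write the difference as $\sigma\int_0^1G_i'(t+\xi\cdot h+\vartheta\sigma)\,d\vartheta$ and substitute $\tilde h=h+\vartheta\sigma(h)\xi$. For small $c$ this map is bi-Lipschitz, and
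$$\sigma(h)K_i(h)\,dh=\big(\sigma(\tilde h)+O(|\tilde h|^3/\varrho^2)\big)K_i(\tilde h)\,d\tilde h .$$
By \eqref{shell}, the error term and the change of domain contribute $O(\varrho^{-2s})$. Thus
\begin{equation}\label{expand}
\mathcal R_i[G](t)+\mathcal D_i[\hat d]\le\int_{|h|<c\varrho}\frac{\sigma(h)}{|h|^2}\,d\mu_i+O(\varrho^{-2s}).
\end{equation}
Since $t+\varrho\ge\varrho/2$, we may take $\hat d=d_x$. By \eqref{shell}, the right side is at most $C\kappa$.
\end{proof}

\subsection{Envelopes of nearly flat graphs}

We now work with sequences and omit their index.

\begin{dfn}\rm
A \emph{frame} is a sequence of Euclidean coordinate systems with $0\in A^+$, together with numbers $R\to\infty$ and $0<\ve=o(R)$, such that $r=R^2/\ve$ satisfies $\log r=O(\log R)$ and
\begin{equation}\label{growth}
x_n\ge-C_1\ve(1+|x'|/R)^{3/2}\qquad\text{on }A^+\cap B_r .
\end{equation}
We always pass to a subsequence along which the sets $\{(x'/R,x_n/\ve):x\in A^+\cap B_r\}$ converge in the sense of Kuratowski. We let $\Phi^+(p)\in(-\infty,+\infty]$ be the least height of the limit set over $p\in\R^{n-1}$. The mirror notion, for $A^-$, gives a function $\Phi^-$.
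\end{dfn}

The function $\Phi^+$ is lower semicontinuous and $\Phi^+(0)\le0$. A \emph{test function} is a function $P\in C^2(\R^{n-1})$ equal to a constant minus $C_2|p|^{3/2}$ for large $|p|$, where $C_2>C_1$. Constants may now depend on $P$ unless we say otherwise.

Let $d_\Gamma$ be the signed distance to $\Gamma=\{x_n=\ve P(x'/R)\}$, positive above $\Gamma$. For $r_0=cr$ with $c\le1/10$ small, we have $|D^2d_\Gamma|\le C/r$ on $\{|d_\Gamma|\le2r_0\}$. We associate with $P$ the envelope of
$$S=\{d_\Gamma\le-r_0\}\cap\overline B_{3r_0}.$$
Put $\tau=\varrho-r_0$. Then $d\ge d_\Gamma-\tau$, with equality in $B_{r_0/2}$. Since $0\in A^+$, we have $\tau\le d_\Gamma(0)=O(\ve)$. The slope of $\Gamma$ in $B_{3r}$ tends to $0$, so $d_\Gamma=(1+o(1))(x_n-\ve P(x'/R))$ in $B_r$.

If $x\in A^+$ and $d(x)=O(1+\ve)$, then $x\in B_r$, and \eqref{growth} gives $\ve(|x'|/R)^{3/2}+|x_n|\le C(\ve+d(x))$. This has two consequences.
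\begin{itemize}
\item[(L1)] If $\dist(x,A^+)=O(1)$ and $d(x)=O(1+\ve)$, then $|x|=o(r)$ and $x_n=O(1+\ve)$.
\item[(L2)] We have $\tau/\ve\to\min(\Phi^+-P)$. If $x\in A^+$ and $d(x)=O(\ve)$, then $(x'/R,x_n/\ve)$ is bounded, and each subsequential limit $(p,\zeta)$ satisfies
$$\Phi^+(p)\le\zeta=P(p)+\min(\Phi^+-P)+\lim d(x)/\ve .$$
\end{itemize}
In particular, $\kappa$ is comparable to $\Lambda(r)/r$ and to $\ve\Lambda(R)/R^2$.

\begin{lemma}\label{fine}
Uniformly at contact points with $x'=O(R)$ and $x_n=O(1+\ve)$,
$$\mathcal R_i[G](t)+\mathcal D_i[d]\le-\frac{\Lambda(r)}{r}\big(\omega\,\Delta P(x'/R)+o(1)\big).$$
Here $0\le\omega\le C$, with $C$ independent of $P$. If $i=1$ and $|t|\le T_0$, then $\omega\ge c>0$.
\end{lemma}

\begin{proof}
Use \eqref{expand} with $\hat d=d$, and note that $\xi\to e_n$. For $|h|\le R/\log R$,
$$r\sigma(h)=-\tfrac12D^2P(x'/R)h'\cdot h'+o(|h|^2).$$
For $R\log R\le|h|\le c\varrho$, the gradient of $d_\Gamma$ on the segment $[x,x+h]$ is $e_n+O\big(\frac\ve R(|h|/R)^{1/2}\big)$, so $r\sigma(h)=o(|h|^2)$. By \eqref{shell}, the remaining annulus has $\mu_i$-measure $o(\Lambda(R))$. Since $\mu_i$ is invariant under orthogonal maps fixing $\xi$, the estimate follows with
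$$\omega=\frac1{2(n-1)\Lambda(r)}\int_{|h|\le R/\log R}\Big(1-\frac{(\xi\cdot h)^2}{|h|^2}\Big)d\mu_i .$$
The upper bound follows from \eqref{shell}. If $i=1$ and $|t|\le T_0$, the slab $|\xi\cdot h|\le2T_0$ contributes at least $c\int_{4T_0}^{R/(2\log R)}\ell^{-2s}d\ell\ge c\Lambda(r)$ to the integral.
\end{proof}

Lemmas \ref{rough} and \ref{fine} remain true, with the same proofs, if $q$ is replaced by the larger vector $z^+$ in the definition of $G$. Only the bound $\omega\ge c$ is lost.

\begin{lemma}\label{balance}
Let $U$ be a ball with $\Delta P>0$ on $\overline U$, and let $t_0\in[T_0,+\infty]$ satisfy $\mathcal I(t_0)=o(\kappa)$. Then the following is impossible: for every $\delta>0$, all levels with $t<t_0$, except for a set of mass at most $2m\delta+o(1)$, have a contact point with $x'/R\in\overline U$ and $x_n=O(1+\ve)$.
\end{lemma}

\begin{proof}
Use Lemma \ref{rough} for the exceptional levels and Lemma \ref{fine} for the others. With Lemma \ref{ham} and \eqref{q}, we obtain for small $\delta$
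$$-o(\kappa)\le\sum_i\int_{-\infty}^{t_0}G_i'\,\mathcal R_i[G]\le(-c+C\delta+o(1))\kappa ,$$
where $c$ and $C$ do not depend on $\delta$. This is absurd.
\end{proof}

\section{Structure of the nonlinearity $H$ for minimizers}\label{secwells}

In this section we prove that $Z=\{a,b\}$. The relevant height is
$$\ve_*(R)=\big(R^2/\Lambda(R)\big)^{1/(1+2s)}=o(R),$$
at which the interaction $\ve^{-2s}$ between two interfaces is comparable to the curvature term $\kappa$. The same scale occurs in \cite{GJ}.

\begin{lemma}\label{visc1}
In a frame with $\ve/\ve_*(R)\to\infty$, the function $\Phi^+$ is superharmonic.
\end{lemma}

\begin{proof}
Otherwise $\Phi^+$ is not a viscosity supersolution. By \eqref{growth}, there is then a test function $P\le\Phi^+$, with equality at exactly one point $p_0$, and a ball $U$ centered at $p_0$ with $\Delta P>0$ on $\overline U$. By (L2) there is $\theta>0$ such that, eventually, every $x\in A^+$ with $d(x)\le3\theta\ve$ has $x'/R$ in the concentric ball $\frac12U$. Choose $t_0\in[\theta\ve,2\theta\ve]$ with $\mathcal I(t_0)\le C\ve^{-2s}=o(\kappa)$.

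The levels with $G_i(t)\le z_i^-+\delta$ have mass at most $m\delta$. By Lemma \ref{flat}, the contact points of all other levels are within $T(\delta)$ of $A^+$. Since $\ve\to\infty$, those with $t<t_0$ satisfy $x'/R\in U$ and $x_n=O(\ve)$. This contradicts Lemma \ref{balance}.
\end{proof}

Because $\fl(R)$ is a supremum over all centers, we can obtain compactness without a Harnack inequality, in the manner of \cite{Si}.

\begin{lemma}\label{graph}
Let $x_0\in\Sigma$, $R\to\infty$ and $1\le\ve=o(R)$ be sequences such that
\begin{equation}\label{peak}
\fl(\rho)\le C\ve\max\{(\rho/R)^{1/4},(\rho/R)^{3/2}\}\qquad\text{for all }\rho\ge3 .
\end{equation}
Take $x_0$ as the origin and an optimal direction for $B_R(x_0)$ as $e_n$. This is a frame for both $A^+$ and $A^-$, and $\Phi^+=\Phi^-=\Phi$ is continuous, with $\Phi(0)=0$ and $|\Phi(p)|\le C(1+|p|)^{3/2}$.
\end{lemma}

\begin{proof}
If $x,y\in\Sigma$ and $|x-y|\le\rho$, then optimal directions for $B_\rho(y)$ and $B_{2\rho}(x)$ differ by at most $C\fl(2\rho)/\rho$. Summing over dyadic $\rho\ge R$, we find $\pm x_n\ge-C\ve(1+|x|/R)^{3/2}$ on $A^\pm$. In $B_r$ the right side is $o(R+|x|)$, so there $|x|$ may be replaced by $|x'|$. This is \eqref{growth}.

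Fix $L\ge1$ and $\theta\in(0,1)$. Summing over dyadic $\rho\in[\theta R,4LR]$, we see that for $y\in\Sigma\cap B_{LR}$ an optimal direction for $B_{\theta R}(y)$ is within $C_L\theta^{-3/4}\ve/R$ of $e_n$. Hence $|x_n-y_n|\le C_L\theta^{1/4}\ve$ for $x\in\Sigma\cap B_{\theta R}(y)$. On each vertical line with $x'=O(R)$, the lowest point of $A^+\cap B_r$ and the highest point of $A^-\cap B_r$ lie in $\Sigma$, at height $O(\ve)$. The assertions follow.
\end{proof}

\begin{lemma}\label{rate}
Let $\ve_0(R)$ be either $\ve_*(R)$ or $R^{1/4}$. Suppose that $\Phi^+$ is superharmonic and $\Phi^-$ is subharmonic in all frames with $\ve/\ve_0(R)\to\infty$. Then $\fl(R)\le C\ve_0(R)$ for $R\ge3$.
\end{lemma}

\begin{proof}
Both choices satisfy $\ve_0(\rho)\le C\ve_0(R)\max\{(\rho/R)^{1/4},(\rho/R)^{3/2}\}$. Suppose that $F=\fl/\ve_0$ is unbounded. Choose $L\to\infty$ with $F(L)\to\infty$ and $F\le2F(L)$ on $[3,L]$. Then choose $R\ge L$ at which $\fl(\rho)\rho^{-3/2}$ is at least half of its supremum on $[L,\infty)$. The numbers $\ve=\fl(R)$ satisfy \eqref{peak} and $\ve/\ve_0(R)\to\infty$, and $\ve=o(R)$ by Lemma \ref{flat}.

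Take $x_0\in\Sigma$ with $\fl(x_0,R)\ge\ve/2$. The function $\Phi$ of Lemma \ref{graph} is harmonic, has subquadratic growth and vanishes at $0$, so it is linear. Tilting $e_n$ accordingly gives $\fl(x_0,R)=o(\ve)$, a contradiction.
\end{proof}

\begin{thm}\label{twowells}
$Z=\{a,b\}$.
\end{thm}

\begin{proof}
By Lemmas \ref{visc1} and \ref{rate}, $\fl\le C\ve_*$. So Lemma \ref{graph} applies with $\ve=\ve_*(R)$ and a \emph{fixed} point $x_0\in\Sigma$. Let $\overline\Phi$ be the mean of $\Phi$ on the unit sphere of $\R^{n-1}$. We show that $\overline\Phi\le0$, and that equality implies $z^+=b$. Together with the mirror statements, this proves the theorem.

Let $P$ be a test function with $P(0)>0$ and $P<\Phi$ on $\{|p|\ge1\}$. Consider a level with $z_i^-+\delta<G_i(t)<b_i-\delta$. Its contact points are at bounded distance from $A^+$. Moreover $t\le d(0)+O(1)$, because $u_i>b_i-\delta$ at some fixed point. Now $\ve\to\infty$ and $d(0)/\ve\to-P(0)-\min(\Phi-P)$. So by (L2), every limit $(p,\zeta)$ of rescaled contact points of such levels satisfies
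\begin{equation}\label{inside}
\Phi(p)\le\zeta\le P(p)-P(0)<P(p),\qquad\text{and hence }|p|<1 .
\end{equation}

For small $\nu>0$, let $P_0$ be a harmonic polynomial with $|P_0-\Phi|<\nu$ on the unit sphere. If $\overline\Phi>0$, we can take $P$ equal to $P_0-2\nu+\nu|p|^2$ for $|p|\le1$. Then \eqref{inside} contradicts Lemma \ref{balance} with $t_0=+\infty$.

Suppose next that $\overline\Phi=0$ and $z^+<b$. Take $P$ equal to $P_0+\nu-2\nu|p|^2$ for $|p|\le1$, and form the envelope with $z^+$ in place of $q$. Then $W(G(-\infty))=0$, and \eqref{inside} applies to all levels with $G_i(t)<b_i-\delta$. By \eqref{inside}, within distance $C\ve$ of each of their contact points there is a ball of radius $\ve$ at distance at least $\ve$ from $A^+$. On this ball $u_1\le\lambda$, whereas $G_1\ge z_1^+$ everywhere. So for $i=1$,
$$\mathcal D_1[d]\ge c\,\ve^{-2s}\ge c\Lambda(r)/r ,$$
with $c$ independent of $\nu$ and $\delta$. These levels with $i=1$ have mass $b_1-z_1^+-\delta$. Lemmas \ref{ham}, \ref{rough} and \ref{fine} give
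$$0\le\sum_i\int_\R G_i'\,\mathcal R_i[G]\le\big(-c+C\nu+C_P\delta+o(1)\big)\frac{\Lambda(r)}r ,$$
where only $C_P$ depends on $P$. Choosing first $\nu$ and then $\delta$ small, we reach a contradiction.
\end{proof}

\section{A Liouville theorem and symmetry of minimizers}\label{secliou}

We now have $z^-=a$ and $z^+=b$. We first show that all envelopes are close to one layer solution. This will remove the restriction on $\ve$ in Lemma \ref{visc1}.

\begin{lemma}\label{profile}
There is a one-dimensional solution $g$ with $g'>0$, $g(-\infty)=a$ and $g(+\infty)=b$, such that every envelope with $\varrho$ large has the following properties.
\begin{enumerate}
\item $\|G-g\|_{L^1(-T,T)}\le C_T\kappa$ for every $T$.
\item Some level $(1,t)$ has a contact point $\bar x$ with $\mathcal D_1[d_{\bar x}]\le C\kappa$, and within distance $C$ of $\bar x$ there is a point of $A^+$ at which $d\le C\kappa$.
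\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the layer.} By Lemma \ref{ham} and \eqref{q}, $\sum_i\int G_i'(C\kappa-\mathcal R_i[G])\le C'\kappa$. By Lemma \ref{rough}, for each $i$ there is therefore a level $(i,t)$ with $|t|\le T_0$ and a contact point $\bar x$ with $\mathcal D_i[d_{\bar x}]\le C\kappa$.

Take any sequence of envelopes with $\varrho\to\infty$. By \eqref{tight}, a subsequence converges uniformly to a map $g$ with limits $a$ and $b$. For fixed $i$, move $\bar x-t\xi$ to the origin and $\xi$ to $e_n$. In the limit we get a solution $v\le g(x_n)$ with $v_i=g_i(x_n)$. Thus $g_i$ is as regular as a solution, and $\mathcal R_i[g](t)=H_i(v(te_n))-H_i(g(t))$ is nonpositive and of class $C^1$. By Lemma \ref{ham}, it vanishes on $\{g_i'>0\}$. At a boundary point of this set we would have $g_i'=0$ and $(\mathcal R_i[g])'=0$, that is,
$$(-\partial_t^2)^{s_i}g_i'=\sum_{j\neq i}H_{ij}(g)g_j'\ge0 .$$
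This is impossible at a zero of $g_i'\ge0$, $g_i'\not\equiv0$. So $g'>0$ and $g$ is a solution. We fix this $g$, translated so that $\bar g(t)=\int g_1(t+h_n)\varphi(h)\,dh$ satisfies $\bar g(0)=\lambda$.

\emph{Step 2: closeness to a translate.} Let $G$ be any envelope with $\varrho$ large. Put $g^c=g(\cdot-c)$ and $M=G\vee g^c$. Almost everywhere on $\{M_i'>0\}$,
\begin{align*}
\mathcal R_i[M]&\le C\kappa-K_i^1*(g_i^c-G_i)_+&&\text{where }G_i\ge g_i^c,\\
\mathcal R_i[M]&=-K_i^1*(G_i-g_i^c)_+-\big(H_i(M)-H_i(g^c)\big)&&\text{where }G_i\le g_i^c .
\end{align*}
The three subtracted terms are nonnegative. By Lemma \ref{ham} for $M$, the integral of each against $M_i'\,dt$ over the indicated set is at most $C\kappa$.

Let $c_i$ be a median of $G_i^{-1}-g_i^{-1}$ on the middle third of $[a_i,b_i]$. It is bounded, by \eqref{tight}. For $c=c_i$, each of the two sets above has $M_i'\,dt$-measure at least $(b_i-a_i)/6$ inside a fixed bounded interval. The two convolution terms therefore give $\|G_i-g_i^{c_i}\|_{L^1(-T,T)}\le C_T\kappa$. If $j$ is adjacent to $i$, the third term gives $\int_I(G_j-g_j^{c_i})_+\le C\kappa$ for a set $I$ in that interval with measure bounded below. Since $G_j$ is $C\kappa$-close to $g_j^{c_j}$ in $L^1(I)$ and $g_j'>0$, this means $c_i-c_j\le C\kappa$. By symmetry and connectedness, $|c_i-c_1|\le C\kappa$ for all $i$.

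\emph{Step 3: position.} Take $x\in A^+$ with $d(x)=0$. For some unit vector $\xi$ and all $|h|\le1$, we have $u_1(x+h)\le G_1(\xi\cdot h+C/\varrho)$. Hence $\lambda\le\bar g(-c_1)+C\kappa$, which gives $c_1\le C\kappa$.

Next let $\bar x,t,\xi$ be as in Step 1 with $i=1$, and put $x_\vartheta=\bar x+(\vartheta-t)\xi$ for $|\vartheta|\le1$. Then $d(x_\vartheta)\le\vartheta$, and the bound on $\mathcal D_1[d_{\bar x}]$ gives $f(x_\vartheta)\ge\bar g(\vartheta-c_1)-C\kappa$. For $\vartheta<0$ we have $x_\vartheta\notin A^+$, and so $c_1\ge-C\kappa$. This proves (1). The same inequality shows that $x_\vartheta\in A^+$ when $\vartheta$ is a large multiple of $\kappa$, which proves (2).
\end{proof}

\begin{lemma}\label{visc2}
In every frame, $\Phi^+$ is superharmonic.
\end{lemma}

\begin{proof}
Suppose not, and take $P$, $p_0$ and $U$ as in Lemma \ref{visc1}. For small $\theta>0$ there is a second test function $P^*\le\Phi^+$ with $P^*(p_0)=P(p_0)$ and $P^*=P+2\theta$ outside $\frac12U$. We mark the objects associated with $P^*$ by a star. By (L2), both $\tau$ and $\tau^*$ are $o(\ve)$.

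Consider a level of $G$ with $a_i+\delta<G_i(t)<b_i-\delta$. Then $|t|\le T=T(\delta)$, and (L1) applies to its contact point $x$. Suppose that $x'/R\notin U$. Within distance $cR$ of $x$ we have $\Gamma^*=\Gamma+2\theta\ve e_n$, so $d^*(x)=t-(2+o(1))\theta\ve$. With $\ve'=\min\{\theta\ve,1\}$, it follows that
$$G_i(t)=u_i(x)\le G_i^*(t-\ve').$$
By Lemma \ref{profile}(1) for $G$ and $G^*$, and since $g'>0$, the set of $t\in[-T,T]$ with $G_i(t)\le G_i^*(t-\ve')$ has measure at most $C_T\kappa/\ve'$. This tends to $0$, because $\kappa\to0$ and $\kappa/\ve\le C\Lambda(R)/R^2$. As $G$ is Lipschitz, these levels have mass $o(1)$. This contradicts Lemma \ref{balance} with $t_0=+\infty$.
\end{proof}

\begin{lemma}\label{ball}
Suppose that, in a sequence of coordinate systems, $0\in A^+$ and $\dist(-2\rho e_n,A^+)\ge2\rho-1/\rho$, where $\rho\to\infty$. Put $L=\rho^{1/(2n+4)}$. Then $u\le g(x_n)+o(1)$ and $u_1=g_1(x_n)+o(1)$, uniformly in $B_L$.
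\end{lemma}

\begin{proof}
Use the envelope of $S=\{-\rho e_n\}$. Then $|\varrho-\rho|\le1/\rho$ and $d=x_n+o(1)$ in $B_{2L}$. By Lemma \ref{profile}(1) and monotonicity, $G\to g$ uniformly. This gives the first assertion.

If $y\in A^+$ and $d(y)\le C\kappa$, then $|y|^2+2\rho y_n\le C\Lambda(\rho)$ and $|y|^2+4\rho y_n\ge-4$. Hence $|y|^2\le C\Lambda(\rho)$. So the point $\bar x$ of Lemma \ref{profile}(2) lies in $B_L$, and
$$\int_{B_{2L}}(G_1\circ d-u_1)\le C\kappa L^{n+2}\to0 .$$
The integrand is nonnegative and uniformly Lipschitz, so it tends to $0$ uniformly in $B_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmin}]
By Lemmas \ref{visc2} and \ref{rate}, $\fl(R)\le CR^{1/4}$. Hence the optimal directions for $B_R(x)$, $x\in\Sigma$, converge at the rate $R^{-3/4}$ to a unit vector independent of $x$. We rotate so that this vector is $e_n$. Every point of $A^+$ lies vertically above or on $\Sigma$, and we get
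\begin{equation}\label{holder}
y_n-x_n\le C(1+|x'-y'|)^{1/4}\qquad\text{for }x\in A^+,\ y\in A^- .
\end{equation}
We claim that in fact $y_n\le x_n$. To prove this we double the variables, following Ishii--Lions \cite{IL}. Write $\langle p\rangle=(1+|p|^2)^{1/2}$. If the claim fails, there is $c_0>0$ such that, for all small $\eta>0$,
$$2c_0\le\sup_{x\in A^+,\,y\in A^-}\big(y_n-x_n-\eta\langle x'-y'\rangle^{1/2}\big)<\infty .$$
Choose $x,y$ attaining the supremum up to $\eta^2$, and put $R=|x'-y'|$. Along a sequence $\eta\to0$, one of two cases occurs.

\emph{Case 1: $R\le\eta^{-1/(2n+5)}$.} Freezing $y$, we see that $A^+$ lies above a graph through $x-\eta^2e_n$ whose first and second derivatives are $O(\eta)$. So Lemma \ref{ball} applies with origin $x$, with $\rho=c/\eta$, and with a vertical direction $\xi=e_n+O(\eta)$. By \eqref{holder}, $|y-x|=o(L)$, and hence $(y-x)\cdot\xi\ge c_0$. Therefore $f(y)\ge\bar g(c_0)-o(1)>\lambda$, which contradicts $y\in A^-$.

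\emph{Case 2: $R>\eta^{-1/(2n+5)}$.} Put $\ve=\eta R^{1/2}$, so that $r\le R^{2n+7}$, and assume that $(x'-y')/R\to\upsilon$. By the choice of $x$ and $y$, the origin $x$ gives a frame for $A^+$, the origin $y$ gives a frame for $A^-$, and
$$\Phi^-(\tilde p)-\Phi^+(p)\le|\upsilon+p-\tilde p|^{1/2}-1,\qquad\Phi^+(0)\le0\le\Phi^-(0).$$
Take $\tilde p=p-2(p\cdot\upsilon)\upsilon$ and average over $|p|=1/4$. By Lemma \ref{visc2} and its mirror version, the mean of the left side is nonnegative. The mean of the right side, $(1+2p\cdot\upsilon)^{1/2}-1$, is negative by strict concavity. This contradiction proves the claim.

After a translation we thus have $A^+=\{x_n\ge0\}$. Lemma \ref{ball} gives $u\le g(x_n)$ and $u_1=g_1(x_n)$, so $u=g(x_n)$ by Lemma \ref{smp}. The statement on $H$ is Theorem \ref{twowells}.
\end{proof}

\section{Symmetry of $H$-monotone solutions}\label{secmono}

Let $u$ be as in Theorem \ref{thmono}. Changing the signs of some components, we may assume that $\partial_nu>0$. Let $Q=[a,b]=[\inf u,\sup u]$. By $H$-monotonicity, $H_{ij}>0$ on $Q$ for adjacent $i,j$. So all the signs $\theta_i$ agree, and $H_{ij}\ge0$ on $Q$ for $i\ne j$. In particular, Lemma \ref{smp} is available.

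\subsection{The limit profiles}

A $Q$-valued solution $w$ in $\R^N$ is \emph{stable} if
$$\mathcal Q(\zeta)=\frac12\sum_i\iint|\zeta_i(x)-\zeta_i(y)|^2K_i(x-y)-\sum_{i,j}\int H_{ij}(w)\zeta_i\zeta_j\ge0$$
for all Lipschitz $\zeta$ with compact support. Testing the equation for $\partial_nu_i$ with $\zeta_i^2/\partial_nu_i$ shows that $u$ is stable \cite[Lemma 2.5]{FS}. Hence $u^\pm$ are stable. If $u^\pm$ depends on $N$ variables, it is stable in $\R^N$, as one sees by using slowly varying cutoffs in the other variables.

The second case of the next lemma extends the theorem of Figalli--Serra \cite{FiS} to systems, and its bootstrap is theirs. The coupling allows the other components to have higher order.

\begin{lemma}\label{stable}
Let $w$ be stable in $\R^N$, where either $N=2$, or $N=3$ and $s=1/2$. Then $w$ is constant, or $w=g(\xi\cdot x)$ with $g'>0$.
\end{lemma}

\begin{proof}
Let $v$ be the extension of $w$, so that $|\nabla_xv_i|\le C/(1+y)$. Put
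$$D(R)=\sup_{x_0}\sum_i\int_{B_R(x_0)\times(0,R)}y^{1-2s_i}|\nabla_xv_i|^2 .$$
Let $\psi=\partial_ew$ with $|e|=1$, and let $0\le\eta\le1$ be a Lipschitz cutoff on $\overline{\R^{N+1}_+}$. The extension minimizes the weighted Dirichlet integral, so differentiating \eqref{emain} gives
$$\mathcal Q(\psi\eta)\le\mathcal C(\eta):=\sum_id_{s_i}^{-1}\int y^{1-2s_i}|\nabla_xv_i|^2|\nabla\eta|^2 .$$
By the sign condition, $-\mathcal Q(\psi_+\eta,\psi_-\eta)\ge\sum_i\iint(\psi_i\eta)_+(x)(\psi_i\eta)_-(y)K_i(x-y)$. Expanding $\mathcal Q(\psi\eta)$ and using stability, we find that each of
\begin{equation}\label{three}
\mathcal Q(\psi_+\eta),\qquad\mathcal Q(|\psi|\eta),\qquad\iint(\psi_1\eta)_+(x)(\psi_1\eta)_-(y)K_1(x-y)
\end{equation}
is at most $\mathcal C(\eta)$. Here $|\psi|$ is taken componentwise.

\emph{Step 1.} Suppose that $D(R)\le CR^2\log R$ for large $R$. This is true for $N=2$, since $s_i\ge1/2$. Cutoffs that are linear in $\log\log|(x,y)|$ give $\eta\to1$ with $\mathcal C(\eta)\to0$. By the Cauchy--Schwarz inequality for $\mathcal Q$, we get $\mathcal Q(\psi_+\eta,\zeta)\to0$ for each test function $\zeta$. So $\psi_+$ is a nonnegative solution of the linearized system. As in Lemma \ref{smp}, either $\psi_+>0$ or $\psi_+\equiv0$. Applying this to $\pm e$, we see that each $\partial_ew$ is positive, negative, or identically zero. In particular $\partial_ew\equiv0$ when $e\perp\nabla w_1(0)$, and the conclusion follows.

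\emph{Step 2.} Let $N=3$ and $s=1/2$. For $R\ge4$ put
$$\beta_i(R)=\sup_{x_0}R^{-2}\int_{B_R(x_0)}|\nabla w_i|,\qquad\beta=\sum_i\beta_i .$$
Then $\beta(2R)\le C\beta(R)$. Since $\nabla_xv_i(\cdot,y)$ is an average of translates of $\nabla w_i$, we have $D(R)\le C\beta(R)R^2\log R$. It remains to bound $\beta$.

Let $\eta=1$ on $B_{2R}\times\{0\}$, and let $\mathcal C$ be the supremum of $\mathcal C(\cdot)$ over the horizontal translates of $\eta$. By \eqref{three}, the product of the two integrals $\int_{B_R}(\psi_1)_\pm$ is at most $CR^4\mathcal C$. By the divergence theorem, their difference is $O(R^2)$. Hence $\beta_1(R)\le C(1+\sqrt{\mathcal C})$.

Next let $\chi$ be a standard cutoff for $B_R$ in $B_{2R}$, and let $\zeta$ have $i$-th component $\chi$ and all others zero. Then $\mathcal Q(\zeta)\le CR^3$, and by \eqref{three},
$$\Big|\int|\psi_i|\eta\,(-\Delta)^{s_i}\chi-\sum_j\int H_{ij}(w)|\psi_j|\chi\Big|=|\mathcal Q(|\psi|\eta,\zeta)|\le CR^{3/2}\sqrt{\mathcal C}.$$
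Since $|(-\Delta)^{s_i}\chi|\le C(1+|x|/R)^{-4}$, this gives $\beta_j(R)\le C\beta_i(R)+C\sqrt{\mathcal C}$ for $j$ adjacent to $i$. By connectedness,
$$\beta(R)^2\le C(1+\mathcal C).$$
A cutoff at scale $R$ has $\mathcal C\le C\beta(R)\log R$, so $\beta(R)\le C\log R$. A logarithmic cutoff between the radii $2R$ and $R^2$ has $\mathcal C\le C\sup_{[R,R^2]}\beta$. Therefore, if $C_0$ is large and $0<\vartheta\le1$, the bound $\beta\le C_0(\log R)^\vartheta$ on $[4,\infty)$ implies the same bound with $\vartheta/2$. Iterating, we get $\beta\le C_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmono}}

We show that $u$ is a $Q$-minimizer. For scalar local equations, minimality statements of this kind go back to \cite{AAC}; see also \cite{FV}.

By Lemma \ref{stable}, each of $u^\pm$ is constant or an increasing function of one variable. Hence $a$ and $b$ are limits of translates of $u^-$ and $u^+$, and $\nabla H(a)=\nabla H(b)=0$. Consider the translates $u(\cdot+te_n)$, $0\le t\le\infty$, followed by the increasing translates of $u^+$. They form a family of solutions $U^\vartheta$, $0\le\vartheta\le1$, which is continuous for locally uniform convergence and satisfies $U^0=u$, $U^1=b$ and $U^\vartheta>u$ for $\vartheta>0$.

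Let $V$ minimize $E(\cdot,\Omega)$ among $Q$-valued maps equal to $u$ outside a ball $\Omega$. We have $H_i\ge0$ on the face $p_i=a_i$ of $Q$, and $H_i\le0$ on the face $p_i=b_i$. So if we freeze the other components and continue $H$ affinely in $p_i$ beyond $[a_i,b_i]$, truncation does not increase the energy. Thus $V_i$ is an unconstrained minimizer, and $V$ solves \eqref{main} in $\Omega$. The function $V_i-u_i$ vanishes outside $\Omega$ and has bounded fractional Laplacian in $\Omega$, so it is continuous in $\R^n$ by \cite{RS}.

If $\vartheta>0$ and $V\le U^\vartheta$, then $V<U^\vartheta$ outside $\Omega$, and hence everywhere by Lemma \ref{smp}. So the set of $\vartheta\in(0,1]$ with $V\le U^\vartheta$ is open and closed, and it contains $1$. It follows that $V\le u$. In the same way $V\ge u$. Hence $u=V$ is a $Q$-minimizer, and Theorem \ref{thmin} completes the proof. \hfill$\Box$

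\end{document}
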